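\documentclass{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\hD}{\widehat{D}}
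\newcommand{\lto}{\longrightarrow}
\newcommand{\delb}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\curv}{curv}

\title{Hermitian-holomorphic higher gerbes\\ and tame symbols of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aldrovandi showed that the cup product of two Deligne classes of weight one
carries a natural hermitian structure of weight one. This puts metrics on the
line bundles, gerbes and $2$-gerbes attached to tame symbols.

We determine all natural hermitian structures on cup products, for any number of
factors and in all weights. A product of classes of weights $p_1,\dots,p_n$ has
one of weight $l$ if and only if the factors can be divided into two groups, each
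of total weight at least $l$. The structures and their higher automorphisms are
classified by the homology of an explicit union of faces of the $n$-cube.

In particular, the $n$-fold tame symbol has a natural hermitian structure of
weight $\lfloor n/2\rfloor$ and of no higher weight, and up to homotopy exactly
one of these is graded commutative. We also find exactly when the analytic
connective structure on a cup product can be made unitary in a natural way.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the hermitian structures which a holomorphic gerbe acquires
from being a cup product. The first examples were found by Aldrovandi~\cite{A1},
for two factors of weight one. We decide when such structures exist in general,
and we classify them. Both questions reduce to the topology of a finite cell
complex.

\subsection{Background notions}

Let $X$ be a complex manifold and let $D(p)$ be the integral Deligne complex of
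weight $p$. Invertible functions, line bundles, and gerbes with band $\cO^\times$
define classes of degrees $1$, $2$, $3$ with values in $D(1)$. Their cup products
are the \emph{tame symbols}. Thus $(f,g]$ is Deligne's line bundle with
connection~\cite{De}, while $(f,L]$ and $(L,L']$ are the gerbe and the $2$-gerbe
studied by Brylinski and McLaughlin~\cite{BM}.

Brylinski~\cite{Br} introduced hermitian holomorphic Deligne cohomology. It is
computed by a complex $\hD(l)$ with a forgetful map to $D(l)$, and a lift along
this map is a \emph{hermitian structure of weight $l$}. For a line bundle and
$l=1$ this is a fiber metric.

Aldrovandi~\cite{A1} defined hermitian structures on gerbes and $2$-gerbes
geometrically and classified them by $\HH^3(X,\hD(1))$ and $\HH^4(X,\hD(1))$. He
then equipped $(f,g]$, $(f,L]$ and $(L,L']$ with such structures, by means of a
map of complexes
\begin{equation}\label{eq:ald}
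  D(1)\otimes D(1)\lto \hD(1).
\end{equation}
He also proved that on each $(f,L]$ and $(L,L']$ the analytic and hermitian
connective structures can be made compatible.

Subsequent work gave a smaller model of $\hD(l)$ in every weight~\cite{A2}, and a
description of $\HH^4(X,\hD(2))$ by $2$-gerbes~\cite{A3}. The products studied
there have the form $\hD(p)\otimes\hD(q)\to\hD(p+q)$, so they require metrics on
the factors. The map~\eqref{eq:ald} requires none. To our knowledge its
uniqueness, and its analogs in higher weight, have not been determined.

An individual gerbe or $2$-gerbe always has a hermitian structure of weight one,
unique up to equivalence, by a partition of unity argument
(Proposition~\ref{prop:single}). So the essential feature of~\eqref{eq:ald} is
that it is \emph{natural}: it is additive in each variable and commutes with
holomorphic pull-backs. This is the property we study.

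\subsection{Statement of the results}

Fix positive integers $p_1,\dots,p_n$. Put $N=\sum p_j$, and
$p_S=\sum_{j\in S}p_j$ for $S\subset\{1,\dots,n\}$. For $1\le l\le N$, a
\emph{hermitian symbol of weight $l$} is a natural map of complexes
\[
  D(p_1)\otimes\dots\otimes D(p_n)\lto\hD(l)
\]
which lifts the cup product up to homotopy. We prove
(Theorem~\ref{thm:herm}) that one exists if and only if
\begin{equation}\label{eq:partition}
  l\le p_S\le N-l\qquad\text{for some } S\subset\{1,\dots,n\}.
\end{equation}
When~\eqref{eq:partition} fails there is no lift even in the derived category of
sheaves on the site of all complex manifolds. The criterion is therefore
independent of the models chosen for the complexes.

The faces of the $n$-cube are indexed by pairs $(S,S')$ of disjoint subsets. Let
$P_l$ be the union of the faces with $p_S\ge l$ and $p_{S'}\ge l$.
Under~\eqref{eq:partition}, the homotopy classes of hermitian symbols form a real
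affine space of dimension $b_0(P_l)-1$, and their $j$-fold self-homotopies form a
real vector space of dimension $b_j(P_l)$. Here $b_j$ is the $j$-th Betti number.
If $N=2l$, a hermitian symbol is determined by its curvature, and we list the
curvatures that occur.

For tame symbols all $p_j$ equal $1$, and $P_l$ is a well-known complex attached
to the Kneser graph. Hermitian symbols then exist exactly for $l\le n/2$. They are
unique up to homotopy for $l<n/2$. For $l=n/2$ they depend on $\binom{2l}{l}-1$
real parameters, and exactly one class is graded commutative
(Corollary~\ref{cor:tame}). The map~\eqref{eq:ald} is the case $n=2$, $l=1$, and
it is characterized by its graded commutativity.

These statements follow from Theorem~\ref{thm:main}, which treats a larger family
of target complexes. That family includes the complex used in~\cite{A1} to compare
analytic and hermitian connective structures. We find that the analytic connective
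structure of weight $l$ on the cup product can be made unitary in a natural way if
and only if
\[
  l\le N-\max_j p_j
\]
(Theorem~\ref{thm:compat}). So the compatibility obtained in~\cite{A1} for each
$(f,L]$ and $(L,L']$ does not come from a natural map of complexes, whereas for
three or more factors there is such a map.

The proofs rest on one observation. The complex of natural maps from
$\bigotimes D(p_j)$ to the smooth de~Rham complex is the cellular chain complex of
the box $\prod[-p_j,p_j]$, and complex conjugation acts through the antipodal map.
The imaginary part of the cup product is then a multiple of a chain joining two
opposite corners.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hh} introduces the
target complexes and treats individual gerbes of any degree. In
section~\ref{sec:natural} we compute the natural operators on Deligne complexes.
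Section~\ref{sec:symbols} contains the main theorems. A computation of $\Ext$
groups used in section~\ref{sec:natural} is given in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

We write $\ii=\sqrt{-1}$. Let $\cM$ be the site of second countable complex
manifolds, with holomorphic maps and open covers. All sheaves are abelian sheaves
on $\cM$. A morphism of such sheaves is called a \emph{natural} map or operator.
No continuity is assumed. The groups $\Hom$ and $\Ext$ are taken on $\cM$. Tensor
products are over $\ZZ$ unless indicated. The sheaves we tensor are torsion free,
so these products agree with the derived ones.

We denote by $\Omega^\bullet$, $\cA^\bullet=\bigoplus\cA^{a,b}$ and $\cE^\bullet$
the complexes of holomorphic, smooth complex, and smooth real forms. We set
$\cO=\Omega^0$ and $F^l=\bigoplus_{a\ge l}\cA^{a,b}$. For a form, or a form-valued
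operator, $\Re\alpha=(\alpha+\bar\alpha)/2$ and
$\Im\alpha=(\alpha-\bar\alpha)/(2\ii)$.

The degree of an element $x$ of a complex is $|x|$. For complexes $F$ and $G$, the
complex $\Hom^\bullet(F,G)$ of natural maps has differential
\[
  \bd\varphi=d\varphi-(-1)^{|\varphi|}\varphi d .
\]
Its $H^0$ is the group of natural maps of complexes modulo natural homotopy. For
form-valued operators we put
\begin{equation}\label{eq:koszul}
  (\varphi\otimes\psi)(x\otimes y)=(-1)^{|\psi||x|}\varphi(x)\wedge\psi(y).
\end{equation}
The differential $\bd$ satisfies the Leibniz rule for this product.

\subsection{Deligne cohomology}

We remove Tate twists by dividing by powers of $2\pi\ii$. For $p\ge1$ the Deligne
complex is then
\[
  D(p)=\bigl(\ZZ\to\cO\to\Omega^1\to\dots\to\Omega^{p-1}\bigr),
\]
with $\ZZ$ in degree $0$. The cup product $D(p)\otimes D(q)\to D(p+q)$ is the map
of complexes~\cite{EV}
\begin{equation}\label{eq:cup}
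  x\cup y=\begin{cases}
    xy & |x|=0,\\
    x\wedge dy & |x|>0,\ |y|=q,\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
Throughout the paper
\[
  T=D(p_1)\otimes\dots\otimes D(p_n),
\]
and $\mu_N\colon T\to D(N)$ is the iterated product. For $l\le N$, its composite
with the truncation $D(N)\to D(l)$ is $\mu_l$. The complex $T$ lies in degrees
$0,\dots,N$. We have $T^0=\ZZ$, and on $T^N$
\begin{equation}\label{eq:top}
  \mu_N(x_1\otimes\dots\otimes x_n)=x_1\wedge dx_2\wedge\dots\wedge dx_n .
\end{equation}

A \v{C}ech cocycle of total degree $k\ge2$ with values in $D(l)$ is the gluing
datum for a $(k-2)$-gerbe with band $\cO^\times$, together with $l-1$ layers of
analytic connective structure. See~\cite{BM,A3} for $k\le4$. For larger $k$ we use
this only as terminology.

\section{Hermitian holomorphic Deligne cohomology}\label{sec:hh}

\subsection{Hermitian holomorphic complexes}

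\begin{definition}
A \emph{shape} is a finite nonempty set $\Lambda\subset\ZZ_{\ge0}^2$ which is
stable under exchanging the two coordinates and under decreasing either of them.
Its \emph{width} is the least $l$ with $(l,0)\notin\Lambda$. We set
\[
  \cA_\Lambda=\cA^\bullet\Big/\bigoplus_{(a,b)\notin\Lambda}\cA^{a,b},
\]
and we let $\cE_\Lambda\subset\cA_\Lambda$ be the subcomplex fixed by conjugation.
\end{definition}

Let $\Lambda$ have width $l$. Define $\rho\colon D(l)\to\cE_\Lambda$, of degree
$-1$, by $\rho(x)=(-1)^{|x|}\Im x$ for $|x|>0$ and $\rho=0$ on $\ZZ$. Forms of types
$(l,0)$ and $(0,l)$ vanish in $\cA_\Lambda$, so $d\rho+\rho d=0$. We obtain a
complex
\[
  \hD(\Lambda)^k=D(l)^k\oplus\cE_\Lambda^{k-2},\qquad
  d(x,\eta)=(dx,\,d\eta-\rho x),
\]
and a termwise split exact sequence
\begin{equation}\label{eq:ses}
  0\lto\cE_\Lambda[-2]\lto\hD(\Lambda)\lto D(l)\lto0 .
\end{equation}

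\begin{example}\label{ex:square}
For the square $\Box_l=\{a<l,\ b<l\}$ we write $\hD(l)=\hD(\Box_l)$. Thus
$\hD(1)=(\ZZ\to\cO\xrightarrow{\Im}\cE^0)$. Up to signs and twists, $\hD(l)$ is the
model given in~\cite[\S2]{A2} for Brylinski's complex
\[
  C(l)=\cone\bigl(\ZZ\oplus(\cE^\bullet\cap F^l)\to\cE^\bullet\bigr)[-1].
\]
The comparison is natural and respects the projections to $\ZZ$. Indeed, by the
Dolbeault lemma we may replace $D(l)$ by $(\ZZ\to\cA^\bullet/F^l)$. Then $\rho$
becomes surjective, and its kernel $(\ZZ\to\cE^\bullet/(\cE^\bullet\cap F^l))$ is
quasi-isomorphic to $C(l)$. For $l=1$, passing from $\hD(l)$ to $C(l)$ produces the
canonical connection of a metric.
\end{example}

\begin{example}\label{ex:triangle}
For the triangle $\Delta_l=\{a+b<l\}$ we have $\cE_{\Delta_l}=\cE^{<l}$. A lift to
$\hD(\Delta_l)$ trivializes the imaginary part of the gluing data and of all $l-1$
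layers of the connective structure. In other words, it makes them unitary. The
complex
\[
  \hD(\Delta_2)=\bigl(\ZZ\to\cO\to\Omega^1\oplus\cE^0\to\cE^1\bigr)
\]
is the complex $\Gamma(2)^\bullet$ of~\cite[\S4.4]{A1}, which describes compatible
analytic and hermitian connective structures.
\end{example}

The term $\hD(l)^{2l}$ consists of the real forms $\eta$ of type $(l-1,l-1)$. The
operator $\delb\partial$ kills pluriharmonic functions and the images of $\partial$
and $\delb$. Hence, as in~\cite{A2}, there is a map of complexes, the
\emph{curvature},
\[
  \curv\colon\hD(l)\lto\cA^{l,l}[-2l],\qquad \eta\longmapsto2\ii\,\delb\partial\eta .
\]

\subsection{Higher gerbes with hermitian structure}

Let $\xi$ be a \v{C}ech cocycle of total degree $k$ on $X$ with values in $D(l)$. A
\emph{$\Lambda$-structure} on $\xi$ is a cochain $\eta$ with values in
$\cE_\Lambda$ such that $(\xi,\eta)$ is a cocycle of $\hD(\Lambda)$. Two are
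equivalent if they differ by a coboundary. For $\Lambda=\Box_l$ we speak of a
hermitian structure of weight $l$. For $l=1$ and $k=3,4$ these are the cocycles
which classify hermitian gerbes and $2$-gerbes in~\cite[\S\S5.2, 5.5]{A1}.

For an individual $\xi$ the classification is formal.

\begin{proposition}\label{prop:single}
The cocycle $\xi$ has a $\Lambda$-structure if and only if the class of $\rho\xi$
in $H^{k-1}(\cE_\Lambda(X))$ vanishes. The equivalence classes then form a torsor
under $H^{k-2}(\cE_\Lambda(X))$. In particular, the map
\[
  \HH^k(X,\hD(l))\lto\HH^k(X,D(l))
\]
is surjective for $k=2l$ and bijective for $k>2l$.
\end{proposition}

\begin{proof}
The cocycle condition says that $\eta$ is a primitive of $\rho\xi$. The sheaves
$\cE^m_\Lambda$ are fine, so their total \v{C}ech complex computes
$H^\bullet(\cE_\Lambda(X))$. The last claim follows from~\eqref{eq:ses}, since
$\cE^m_{\Box_l}=0$ for $m>2l-2$.
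\end{proof}

\section{Natural operators on Deligne complexes}\label{sec:natural}

\subsection{Operators on holomorphic forms}

Natural operators on smooth forms are known to be built from $d$ and $\wedge$;
see~\cite{FH,NS}. The same holds for natural differential operators between
holomorphic forms~\cite{NNT}. We need a version with holomorphic arguments and
smooth values, together with information on higher $\Ext$ groups. The case of
functions is proved in appendix~\ref{sec:app}.

\begin{proposition}\label{prop:ext}
For $m\ge0$, the complex vector space $\bigoplus_{a,b}\Hom(\cO^{\otimes m},\cA^{a,b})$
has as a basis the $4^m$ operators
\[
  f_1\otimes\dots\otimes f_m\longmapsto u_1(f_1)\wedge\dots\wedge u_m(f_m),\qquad
  u_j(f)\in\{f,\ df,\ \bar f,\ d\bar f\}.
\]
Moreover $\Ext^j(\cO^{\otimes m},\cA^{a,b})=0$ for $j>0$.
\end{proposition}

To pass from functions to forms, let $\Bbbk=\QQ(\ii)$ and
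$L^k=\bigwedge^{k+1}_{\Bbbk}\cO$. The algebra $\Bbbk^{\otimes(k+1)}$ is a finite
product of fields. So the $(k+1)$-st tensor power of $\cO$ over $\Bbbk$ is a direct
summand of $\cO^{\otimes(k+1)}$, and by antisymmetrization so is $L^k$. Whitney's
formula~\cite{Wh} defines maps
\[
  w_k\colon L^k\lto\Omega^k,\qquad
  f_0\wedge\dots\wedge f_k\longmapsto
  k!\sum_{j=0}^k(-1)^jf_j\,df_0\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge df_k .
\]
They satisfy
\begin{equation}\label{eq:whitney}
  dw_k(f_0\wedge\dots\wedge f_k)=(k+1)!\,df_0\wedge\dots\wedge df_k
  =w_{k+1}(1\wedge f_0\wedge\dots\wedge f_k).
\end{equation}

Each $w_k$ is an epimorphism of sheaves. This is clear for $k=0$. For $k>0$, its
image contains all forms $dg_1\wedge\dots\wedge dg_k$ by~\eqref{eq:whitney}.
Substitute $f_j\,df_0=d(f_0f_j)-f_0\,df_j$ in the definition. This shows that,
modulo sums of such forms, $w_k(f_0\wedge\dots\wedge f_k)$ equals
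$(k+1)!\,f_0\,df_1\wedge\dots\wedge df_k$. These last forms generate $\Omega^k$
locally.

\begin{proposition}\label{prop:forms}
The natural operators $\Omega^{k_1}\otimes\dots\otimes\Omega^{k_r}\to\cA^\bullet$
have as a basis the $4^r$ operators
\[
  x_1\otimes\dots\otimes x_r\longmapsto u_1(x_1)\wedge\dots\wedge u_r(x_r),\qquad
  u_j(x)\in\{x,\ dx,\ \bar x,\ d\bar x\}.
\]
Composition with $\bigotimes w_{k_j}$ gives isomorphisms
$\Hom(\bigotimes\Omega^{k_j},\cA^{a,b})\cong\Hom(\bigotimes L^{k_j},\cA^{a,b})$.
\end{proposition}

\begin{proof}
An operator on $L^k$ is an alternating operator on $\cO^{\otimes(k+1)}$ on which
multiplication of one argument by $\ii$ has the same effect for every argument.
Expand it in the basis of Proposition~\ref{prop:ext}.

Multiplying an argument by $\ii$ multiplies a basis operator by $-\ii$ if that
argument is conjugated, and by $\ii$ otherwise. So in each basis operator that
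occurs, all arguments are conjugated or none is. A basis operator of this kind with
two undifferentiated arguments is fixed by their transposition, so it cannot occur
in an alternating operator. Up to sign, the remaining basis operators form four
orbits under permutations, and each orbit supports at most one alternating
combination up to a scalar. Hence $w_k$, $dw_k$, $\bar w_k$, $d\bar w_k$ form a
basis of the operators on $L^k$.

For $\bigotimes L^{k_j}$ the same conditions are imposed on each group of $k_j+1$
arguments separately. By Proposition~\ref{prop:ext}, the space of solutions is the
tensor product of the $r$ spaces just found. Its basis is the image of the $4^r$
operators in the statement. Finally, composition with the epimorphism
$\bigotimes w_{k_j}$ is injective.
\end{proof}

\begin{corollary}\label{cor:derived}
For every shape $\Lambda$ and every integer $j$, the canonical map
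\[
  H^j\Hom^\bullet(T,\cE_\Lambda)\lto\Ext^j(T,\cE_\Lambda)
\]
is injective. It is bijective if $p_1=\dots=p_n=1$.
\end{corollary}

\begin{proof}
Let $L(p)=(\ZZ\to L^0\to\dots\to L^{p-1})$, with differential $1\wedge(-)$, and let
$T'=\bigotimes L(p_j)$. By~\eqref{eq:whitney} the $w_k$ define a map of complexes
$T'\to T$. Consider the composite
\[
  \Hom^\bullet(T,\cE_\Lambda)\lto\Hom^\bullet(T',\cE_\Lambda)\lto\RHom(T',\cE_\Lambda).
\]
The first arrow is an isomorphism by Proposition~\ref{prop:forms}. The terms of $T'$
are summands of finite sums of sheaves $\cO^{\otimes m}$, and those of $\cE_\Lambda$
are summands of finite sums of sheaves $\cA^{a,b}$. Both complexes are bounded. So
the second arrow is a quasi-isomorphism by Proposition~\ref{prop:ext}. The composite
factors through $\RHom(T,\cE_\Lambda)$, which gives injectivity. If all weights are
$1$, then $T'=T$.
\end{proof}

\subsection{The box}

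By Proposition~\ref{prop:forms}, a basis of $\Hom^\bullet(D(p),\cA^\bullet)$ consists
of the inclusion $v_0\colon\ZZ\to\cA^0$, the operators
\begin{align*}
  v_k&\colon D(p)^k\lto\cA^{k,0}, & x&\longmapsto(-1)^k\,dx && (1\le k\le p),\\
  e_k&\colon D(p)^{k+1}\lto\cA^{k,0}, & x&\longmapsto(-1)^{k+1}x && (0\le k<p),
\end{align*}
and the conjugates of the displayed operators. Each vanishes in the other degrees.
The $v_k$ have degree $0$ and the $e_k$ have degree $-1$. We have $\bar v_0=v_0$, and
directly from the definitions
\[
  \bd v_k=0,\qquad \bd e_k=v_{k+1}-v_k .
\]
This is the cellular chain complex of the interval $[-p,p]$, subdivided at the
integers. The operators $v_k$ and $\bar v_k$ are the vertices $k$ and $-k$. The
operator $e_k$ is the edge from $k$ to $k+1$, and $\bar e_k$ is the edge from $-k$ to
$-k-1$.

Now let
\[
  B=\prod_{j=1}^n[-p_j,p_j],\qquad \bp=(p_1,\dots,p_n),
\]
with $B$ subdivided into unit cubes. We write $[t]$ for the $0$-chain of a lattice
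point $t$. Define the \emph{type} of $t\in B$ by
\[
  \tau(t)=\Bigl(\sum_{t_j>0}\lfloor t_j\rfloor,\ \sum_{t_j<0}\lfloor -t_j\rfloor\Bigr).
\]
It is constant on open cells, and neither component decreases on passing to the
boundary of a cell. Thus $B_\Lambda=\{t:\tau(t)\notin\Lambda\}$ is a subcomplex.

Chains and homology have complex coefficients. The \emph{conjugate} of a chain is
obtained by applying $t\mapsto-t$ and conjugating the coefficients. A chain or class
equal to its conjugate is called \emph{real}. For a subcomplex $K=-K$, the real
classes form a real vector space $H_j(K)_\RR$ of dimension $b_j(K)$.

\begin{proposition}\label{prop:box}
There are isomorphisms of complexes, compatible with conjugation,
\[
  \Hom^{-\bullet}(T,\cA^\bullet)\cong C_\bullet(B),\qquad
  \Hom^{-\bullet}(T,\cA_\Lambda)\cong C_\bullet(B,B_\Lambda).
\]
A cell of type $(a,b)$ corresponds to an operator with values in $\cA^{a,b}$.
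\end{proposition}

\begin{proof}
Formula~\eqref{eq:koszul} defines a map of complexes
$\bigotimes_\CC\Hom^\bullet(D(p_j),\cA^\bullet)\to\Hom^\bullet(T,\cA^\bullet)$. It is
bijective by Proposition~\ref{prop:forms}, and its source is the chain complex of the
product of the intervals. It commutes with conjugation, and types add under wedge
products. The second isomorphism follows by discarding the types outside $\Lambda$.
\end{proof}

For a given $l\le N$, let $B^+$ be the subcomplex where the first component of $\tau$
is at least $l$, and let $B^-=-B^+$. Chains of $B^+$ are the operators with values in
$F^l$. Moving a point linearly towards $\bp$ decreases none of its coordinates. Hence
$B^\pm$ is star-shaped about $\pm\bp$.

\begin{lemma}\label{lem:unique}
For $l\le N$, restriction to degree $0$ is a quasi-isomorphism
$\Hom^\bullet(T,D(l))\to\ZZ$. It sends $\mu_l$ to $1$.
\end{lemma}

\begin{proof}
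The basis operators of type $(a,0)$ are the products of factors $v_k$, $e_k$ and
$\bar e_0$. Composition with $\delb$ kills $v_k$ and $e_k$, and sends $\bar e_0$ to
$\bar v_1$. So a product containing $\bar e_0$ is sent to a nonempty signed sum of
distinct basis operators. Each of these determines the original product, by changing
its single factor $\bar v_1$ back to $\bar e_0$. Therefore the operators with
holomorphic values are spanned by the products without $\bar e_0$. These are the cells
of $B_0=\prod[0,p_j]$.

It follows that $\Hom^{-\bullet}(T,\Omega^{<l})=C_\bullet(B_0,B_0\cap B^+)$. Both
spaces are star-shaped about $\bp$, so this complex is acyclic. The kernel of the
termwise split surjection $D(l)\to\ZZ$ is a shift of $\Omega^{<l}$. Finally
$\Hom^\bullet(T,\ZZ)=\ZZ$, because $T^k$ is a sheaf of $\QQ$-vector spaces for $k>0$.
\end{proof}

The subdivision of $B$ can now be removed. For disjoint $S,S'\subset\{1,\dots,n\}$,
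consider the closed face of $B$ on which $t_j=p_j$ for $j\in S$ and $t_j=-p_j$ for
$j\in S'$. Put
\begin{align*}
  K_\Lambda&=\text{the union of the faces with }(p_S,p_{S'})\notin\Lambda,\\
  P_l&=\text{the union of the faces with }p_S\ge l\text{ and }p_{S'}\ge l .
\end{align*}
Both conditions are inherited by subfaces, and both spaces are stable under
$t\mapsto-t$.

\begin{lemma}\label{lem:retract}
The inclusions $K_\Lambda\subset B_\Lambda$ and $P_l\subset B^+\cap B^-$ are homotopy
equivalences.
\end{lemma}

\begin{proof}
For $1\le s\le N$, let $g_s(t)_j$ be the point of $[-p_j,p_j]$ nearest to $st_j$. Then
$g_1$ is the identity. Each $g_s$ preserves every closed face and decreases neither
component of $\tau$, so it preserves all four spaces. The point $g_N(t)$ lies in the
face with $S=\{j:t_j\ge1\}$ and $S'=\{j:t_j\le-1\}$, and $(p_S,p_{S'})\ge\tau(t)$
componentwise. Hence $g_N$ is a homotopy inverse to both inclusions.
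\end{proof}

\section{Higher tame symbols and hermitian structures}\label{sec:symbols}

\subsection{Classification of symbols}

\begin{definition}
Let $\Lambda$ be a shape of width $l\le N$. A \emph{$\Lambda$-symbol} is a natural map
of complexes $\hat\mu\colon T\to\hD(\Lambda)$ which is the identity of $\ZZ$ in degree
$0$. A $\Box_l$-symbol is called a \emph{hermitian symbol of weight $l$}. For $j\ge1$
we put
\[
  G_j(\Lambda)=H^{-j}\Hom^\bullet(T,\hD(\Lambda)).
\]
\end{definition}

Thus $G_1$ consists of the self-homotopies of a symbol modulo higher homotopies. Under
the Dold--Kan correspondence, the $G_j$ are the higher homotopy groups of the space of
symbols.

By Lemma~\ref{lem:unique}, the condition in degree $0$ says exactly that $\hat\mu$
lifts $\mu_l$ up to homotopy. Since~\eqref{eq:ses} is termwise split, every symbol is
homotopic to one of the form
\begin{equation}\label{eq:lift}
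  \hat\mu=(\mu_l,h),\qquad h\in\Hom^{-2}(T,\cE_\Lambda),\qquad \bd h=\rho\mu_l .
\end{equation}
Applied to \v{C}ech cocycles, such a map puts a $\Lambda$-structure on every product
$\xi_1\cup\dots\cup\xi_n$, in all degrees and on all manifolds. In particular it
induces products
\[
  \HH^{k_1}(X,D(p_1))\otimes\dots\otimes\HH^{k_n}(X,D(p_n))
  \lto\HH^{k_1+\dots+k_n}(X,\hD(\Lambda)).
\]

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a shape of width $l\le N$.
\begin{enumerate}
\item A $\Lambda$-symbol exists if and only if the corners $\bp$ and $-\bp$ lie in the
same connected component of $K_\Lambda$.
\item If they do, the homotopy classes of $\Lambda$-symbols form an affine space over
$H_1(K_\Lambda)_\RR$, and $G_j(\Lambda)\cong H_{j+1}(K_\Lambda)_\RR$ for $j\ge1$.
\item If they do not, then $\mu_l$ has no lift to $\hD(\Lambda)$ even in the derived
category of sheaves on $\cM$.
\end{enumerate}
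\end{theorem}

\begin{proof}
Both corners lie in $K_\Lambda$, since $l\le N$. The box is contractible, so
Proposition~\ref{prop:box} and Lemma~\ref{lem:retract} give
\begin{equation}\label{eq:homology}
  H^{-j}\Hom^\bullet(T,\cE_\Lambda)\cong H_j(B,B_\Lambda)_\RR
  \cong\widetilde H_{j-1}(K_\Lambda)_\RR .
\end{equation}
Apply $\Hom^\bullet(T,-)$ to~\eqref{eq:ses} and use Lemma~\ref{lem:unique}. We obtain
the stated value of $G_j(\Lambda)$, and an exact sequence
\begin{equation}\label{eq:les}
  0\lto H_1(K_\Lambda)_\RR\lto H^0\Hom^\bullet(T,\hD(\Lambda))\lto\ZZ
  \lto\widetilde H_0(K_\Lambda)_\RR .
\end{equation}
The classes of symbols are the preimages of $1\in\ZZ$. The last arrow sends $1$ to the
class of $\rho\mu_l$, up to sign. It remains to compute this class.

For any $p$, let $\gamma_p=e_0+\dots+e_{p-1}$. Then $\gamma_p(x)=(-1)^{|x|}x$ for
$|x|>0$, and $\bd\gamma_p=v_p-v_0$. Put
\[
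  \gamma=\gamma_N\circ\mu_N\in C_1(B).
\]
Holomorphic forms of degree at least $l$, and their conjugates, vanish in
$\cA_\Lambda$. So $\rho\mu_l$ is the image of $\Im\gamma$ in $C_1(B,B_\Lambda)$. We
have $v_0\mu_N=[0]$, and~\eqref{eq:top} gives
$v_N\mu_N=v_{p_1}\otimes\dots\otimes v_{p_n}=[\bp]$. Therefore
\begin{equation}\label{eq:boundary}
  \bd\gamma=[\bp]-[0],\qquad \bd\Im\gamma=\frac{[\bp]-[-\bp]}{2\ii}.
\end{equation}
Under~\eqref{eq:homology} the class of $\rho\mu_l$ is thus
$([\bp]-[-\bp])/(2\ii)$. It vanishes exactly when the two corners are connected in
$K_\Lambda$. This proves (1) and (2).

A lift in the derived category would force the composite of $\mu_l$ with the connecting
morphism of~\eqref{eq:ses} to vanish. Up to sign, this composite is the image of the
class of $\rho\mu_l$ in $\Ext^{-1}(T,\cE_\Lambda)$. So (3) follows from
Corollary~\ref{cor:derived}.
\end{proof}

\begin{remark}\label{rem:derived}
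One can define a derived lift of $\mu_l$ as a primitive of $\rho\mu_l$ in
$\RHom(T,\cE_\Lambda)$, modulo coboundaries. By Corollary~\ref{cor:derived}, distinct
classes of symbols remain distinct as derived lifts. If all $p_j=1$, every derived lift
comes from a symbol, and the groups $G_j$ are unchanged as well.
\end{remark}

\subsection{Hermitian product structure}

\begin{theorem}\label{thm:herm}
Let $1\le l\le N$.
\begin{enumerate}
\item A hermitian symbol of weight $l$ exists if and only if $l\le p_S\le N-l$ for some
subset $S$. The same criterion holds for lifts of $\mu_l$ in the derived category.
\item In that case $G_j(\Box_l)\cong H_j(P_l)_\RR$ for $j\ge1$. The homotopy classes of
hermitian symbols correspond bijectively to the classes $c\in H_0(P_l)_\RR$ whose
coefficients sum to $1$.
\item Suppose $N=2l$. Then $c$ is a family of complex numbers $c_S$, indexed by the
subsets with $p_S=l$, such that
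\[
  c_{S^c}=\overline{c_S},\qquad \sum_Sc_S=1 .
\]
On $T^N$ the corresponding symbol satisfies
\begin{equation}\label{eq:curv}
  \curv\hat\mu(x_1\otimes\dots\otimes x_n)
  =\sum_Sc_S\,\omega_1^S\wedge\dots\wedge\omega_n^S,\qquad
  \omega_j^S=\begin{cases}dx_j&j\in S,\\ d\bar x_j&j\notin S.\end{cases}
\end{equation}
In particular, a hermitian symbol is determined up to homotopy by its curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\Lambda=\Box_l$ we have $B_\Lambda=B^+\cup B^-$, where $B^\pm$ is a contractible
subcomplex containing $\pm\bp$. So the two corners are connected if and only if
$B^+\cap B^-$ is nonempty. By Lemma~\ref{lem:retract} this means that $P_l$ is
nonempty, or equivalently that it contains a corner $(S,S^c)$. Now
Theorem~\ref{thm:main} gives (1). The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:mv}
  H_{j+2}(B,B_\Lambda)\cong H_{j+1}(B_\Lambda)\cong\widetilde H_j(P_l),\qquad j\ge0 .
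\end{equation}
Conjugation exchanges $B^+$ and $B^-$, so it anticommutes with this isomorphism. After
multiplication by $2\ii$ the isomorphism therefore respects real classes. This
determines $G_j(\Box_l)$.

To define $c$, write the symbol as in~\eqref{eq:lift}. Regard $h$ as a real $2$-chain
of $B$ made of cells with types in $\Lambda$. Then $\Im\gamma-\bd h$ is a real chain of
$B^+\cup B^-$, so
\begin{equation}\label{eq:beta}
  \Im\gamma-\bd h=\Im\beta\qquad\text{for some }\beta\in C_1(B^+).
\end{equation}
Put $c=[\bp]-\bd\beta$. This is a $0$-chain of $B^+$ whose coefficients sum to $1$.
Applying $\bd$ to~\eqref{eq:beta} and using~\eqref{eq:boundary} gives $\Im c=0$. Thus
$c$ is real, and hence supported in $B^+\cap B^-$. Two choices of $\beta$ differ by a
real chain of $B^+$, which is likewise supported in $B^+\cap B^-$. So $h$ determines
the class of $c$ in $H_0(P_l)_\RR$.

Replace $h$ by $h+z$, where $z$ is a real relative cycle. Write $\bd z=\Im\kappa$ with
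$\kappa\in C_1(B^+)$. Then $\beta$ becomes $\beta-\kappa$, and $c$ becomes
$c+\bd\kappa$. The class of $\bd\kappa$ is $2\ii$ times the image of $z$
under~\eqref{eq:mv}. In view of~\eqref{eq:les}, the assignment $h\mapsto c$ descends to
an affine map on homotopy classes whose linear part is an isomorphism. This proves (2).

Let $N=2l$. Then $B^+\cap B^-=P_l$ is the finite set of corners $(S,S^c)$ with $p_S=l$,
which gives the description of $c$. As an operator, $c$ is the right side
of~\eqref{eq:curv}, because the signs in the $v_{p_j}$ multiply to $(-1)^N=1$. Since
$T^{2l+1}=0$, the map $\curv\hat\mu$ depends only on the homotopy class of $\hat\mu$.
So we may use the representative above.

Let $x$ be a section of $T^{2l}$. The form $h(x)$ has type $(l-1,l-1)$,
and~\eqref{eq:beta} gives
\[
  d\bigl(h(x)\bigr)=\Im\bigl((\gamma-\beta)(x)\bigr).
\]
The form $\gamma(x)$ is holomorphic of degree $2l-1\ge l$, so $(\gamma-\beta)(x)$ lies
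in $F^l$. In degree $2l-1$ the spaces $F^l$ and $\bar F^l$ are complementary. Taking
components in $F^l$ yields $(\gamma-\beta)(x)=2\ii\,\partial h(x)$. Finally, evaluate
$\bd(\gamma-\beta)=c-[0]$ on $x$. The result is $c(x)=2\ii\,\delb\partial h(x)$.
\end{proof}

\begin{example}
The inequality $2l\le N$ does not suffice. For $\bp=(3,3,3)$ there is no hermitian
symbol of weight $4$. Nevertheless, by Proposition~\ref{prop:single}, each individual
product of total degree at least $8$ has a hermitian structure of weight $4$.
\end{example}

\subsection{Explicit formulas}

\begin{proposition}\label{prop:explicit}
If $l\le\min(p,q)$, a hermitian symbol $(\mu_l,h)\colon D(p)\otimes D(q)\to\hD(l)$ is
given by
\[
  h(x\otimes y)=(-1)^{|y|+1}\,\Re x\wedge\Im y\qquad(|x|,|y|>0),
\]
and $h(x\otimes y)=0$ otherwise. Components of type outside $\Box_l$ are discarded.
\end{proposition}

\begin{proof}
By~\eqref{eq:koszul} and~\eqref{eq:cup}, we have $h=-\Re\gamma_p\otimes\Im\gamma_q$ and
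$\gamma=v_0\otimes\gamma_q+\gamma_p\otimes v_q$. The Leibniz rule gives
\[
  \bd h=(v_0-\Re v_p)\otimes\Im\gamma_q+\Re\gamma_p\otimes\Im v_q ,
\]
and therefore
\[
  \Im\gamma-\bd h=\Re v_p\otimes\Im\gamma_q+\Im\gamma_p\otimes\Re v_q .
\]
This operator takes values in $F^l+\bar F^l$, so~\eqref{eq:lift} holds.
\end{proof}

Whenever $S$ satisfies~\eqref{eq:partition}, this gives an explicit hermitian symbol on
$T$. Multiply the factors in $S$, multiply those outside $S$, and apply
Proposition~\ref{prop:explicit} with $p=p_S$ and $q=N-p_S$.

\subsection{The $n$-fold tame symbol}

In this subsection all $p_j$ equal $1$, so the arguments of a symbol are invertible
functions, line bundles, or higher gerbes with band $\cO^\times$. A symbol is
\emph{graded commutative} if its homotopy class is fixed by the permutations of the
factors of $T$, acting with Koszul signs.

\begin{corollary}\label{cor:tame}
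Let $1\le l\le n$. A hermitian symbol $D(1)^{\otimes n}\to\hD(l)$ exists if and only if
$2l\le n$. In that case exactly one homotopy class is graded commutative. More
precisely:
\begin{enumerate}
\item If $n=2l$, the classes form a real affine space of dimension $\binom{2l}{l}-1$,
and all $G_j(\Box_l)$ vanish. The graded commutative class has
$c_S=\binom{2l}{l}^{-1}$ for all $S$.
\item If $n>2l$, there is only one class. The groups $G_j(\Box_l)$ vanish for
$j\ne n-2l$, and
\[
  \dim_\RR G_{n-2l}(\Box_l)
  =\sum_{a,b=0}^{l-1}(-1)^{a+b}\frac{n!}{a!\,b!\,(n-a-b)!}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The existence criterion is Theorem~\ref{thm:herm}(1).

If $n=2l$, then $P_l$ consists of $\binom{2l}{l}$ points. Since $\cA^\bullet$ is graded
commutative, permuting the factors of $T$ permutes the coefficients $c_S$
in~\eqref{eq:curv}. The action on subsets of size $l$ is transitive. By
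Theorem~\ref{thm:herm}(3), a class is therefore fixed exactly when all $c_S$ are equal.

Let $n>2l$, and use the faces of the cube as cells. The faces not contained in
$K_{\Box_l}$ have $|S|,|S'|<l$, so their dimension is at least $n-2l+2$.
By~\eqref{eq:mv} and Lemma~\ref{lem:retract},
\[
  \widetilde H_j(P_l)\cong H_{j+2}(B,K_{\Box_l})=0\qquad\text{for }j<n-2l .
\]
On the other hand $\dim P_l=n-2l$. So the reduced homology lies in degree $n-2l$, and
its rank is read off from the Euler characteristic of the pair $(B,K_{\Box_l})$. In
particular $P_l$ is connected. Hence there is only one class, and it is necessarily
fixed by permutations.
\end{proof}

\begin{remark}
Here $P_l$ is a form of the neighborhood complex of the Kneser graph of $l$-subsets of
an $n$-set. Its connectivity is due to Lov\'asz~\cite{Lo}. For $l=2,3$ the ranks above
agree with those found by Nilakantan and Singh~\cite{NiS}.
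\end{remark}

\begin{example}
Let $n=2$ and $l=1$. Then $B_\Lambda$ is the boundary of the square, and
$H_2(B,B_\Lambda)_\RR$ is spanned by $\Im e_0\otimes\Im e_0$. So every hermitian symbol
is homotopic to exactly one of the maps $(\mu_1,h_s)$, where
\[
  h_s(x\otimes y)=\Re x\,\Im y+s\,\Im x\,\Im y,\qquad x,y\in\cO,\quad s\in\RR .
\]
After restoring the Tate twists, $h_0$ is the product of~\cite[\S4.3]{A1}. Its curvature
is $\frac12(dx\wedge d\bar y+d\bar x\wedge dy)$, so it is the graded commutative one. The
other symbols multiply the metric on $(f,g]$ by a real power of
$\exp(\log|f|\,\log|g|)$.
\end{example}

For functions and for line bundles, the bound $2l\le n$ persists when additivity is
dropped. Let $G=(\CC^\times)^n$, with coordinates $z_j$. Let $L_1,\dots,L_n$ be the
universal line bundles on the nerve $\mathrm{B}_\bullet G$, which is a simplicial complex
manifold.

\begin{proposition}
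If $n/2<l\le n$, then neither $(z_1,\dots,z_n]\in\HH^n(G,D(l))$ nor
$(L_1,\dots,L_n]\in\HH^{2n}(\mathrm{B}_\bullet G,D(l))$ lifts to $\hD(l)$.
\end{proposition}

\begin{proof}
Both classes have nonzero image in real cohomology. By Example~\ref{ex:square}, if either
of them lifted, that image would come from the hypercohomology of $\cE^\bullet\cap F^l$.
This complex vanishes in degrees below $2l$, which settles the first case.

For the second, Bott~\cite{Bo} proved that the cosimplicial vector space
$q\mapsto\cA^m(G^q)$ has no cohomology in degrees $q<m$. The fine sheaf $\cE^m\cap F^l$
is a natural summand of $\cA^m$. Hence
$\HH^k(\mathrm{B}_\bullet G,\cE^\bullet\cap F^l)=0$ for $k<4l$, in particular for
$k=2n$.
\end{proof}

\subsection{Comparisons}

We turn to the compatibility between analytic and hermitian connective structures. By
Example~\ref{ex:triangle}, a natural way of achieving it in weight $l$ is a
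$\Delta_l$-symbol.

\begin{theorem}\label{thm:compat}
For $1\le l\le N$, a $\Delta_l$-symbol exists if and only if $l\le N-\max_jp_j$. If all
$p_j=1$ and $\Lambda$ is any shape of width at most $n$, a $\Lambda$-symbol exists if and
only if $a+b\le n-2$ for all $(a,b)\in\Lambda$. Both criteria also hold for lifts in the
derived category.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:main}. Two corners are connected in $K_\Lambda$ exactly when
they are joined by edges of the cube lying in $K_\Lambda$.

An edge in direction $j$ has $p_S+p_{S'}=N-p_j$, so it lies in $K_{\Delta_l}$ if and only
if $N-p_j\ge l$. A path from $\bp$ to $-\bp$ must use every direction. Conversely, if all
directions are allowed, then all edges are present. This proves the first claim.

Let all $p_j=1$, so that every edge has $|S|+|S'|=n-1$. If $a+b\le n-2$ on $\Lambda$,
all edges lie in $K_\Lambda$. Otherwise $\Lambda$ contains some $(a,n-1-a)$. Then
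$K_\Lambda$ contains no edge from a corner with $a$ positive coordinates to a corner with
$a+1$, and every edge path from $-\bp$ to $\bp$ needs such an edge.
\end{proof}

\begin{corollary}
Let $n\ge2$. The product $D(1)^{\otimes n}\to D(2)$ has a natural lift to
$\Gamma(2)^\bullet=\hD(\Delta_2)$ if and only if $n\ge3$. The classes of lifts form an
affine space of dimension $5$ for $n=3$, and there is only one class for $n\ge4$.
\end{corollary}

\begin{proof}
Here $K_{\Delta_2}$ is the $(n-2)$-skeleton of the cube. It is discrete for $n=2$. For
$n=3$ it is a connected graph with $8$ vertices and $12$ edges. For $n\ge4$ it is simply
connected.
\end{proof}

For two invertible functions, the failure of compatibility is measured
in~\cite[\S4.4]{A1} by Goncharov's form $r_2(f,g)$, one of the regulator forms
of~\cite{Go}. For $(f,L]$ and $(L,L']$ it is removed in~\cite[\S5.7]{A1} by using the
softness of $\cE^1$. The corollary shows that those choices cannot be assembled into a
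natural map of complexes, even if the metric is changed.

For $n\ge2$ factors of weight one, the largest admissible shape is $\Delta_{n-1}$, and it
contains $\Box_{\lfloor n/2\rfloor}$. A single natural map therefore gives a hermitian
structure of weight $\lfloor n/2\rfloor$ and makes every layer of the analytic connective
structure unitary, except the top one.

\section{Concluding remarks}

We have determined all natural hermitian structures on cup products of Deligne complexes,
and all natural ways of making their connective structures unitary.
Formula~\eqref{eq:curv} explains the criterion~\eqref{eq:partition}. A hermitian symbol
conjugates some of the factors, and both the conjugated and the unconjugated factors must
have total weight at least $l$.

The existence criteria hold in the derived category for all weights, and so does the full
classification for tame symbols. When some $p_j>1$, we have shown that our classes remain
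distinct as derived lifts, but we have not shown that they exhaust them
(Remark~\ref{rem:derived}). This would follow from the vanishing of the higher $\Ext$
groups from tensor products of the sheaves $\Omega^k$ to $\cA^{a,b}$, which we leave open.

\appendix

\section{Extensions of the sheaf of holomorphic functions}\label{sec:app}

We prove Proposition~\ref{prop:ext}. The use of Eilenberg--Mac~Lane objects to compute
$\Ext$ groups of sheaves goes back to Breen~\cite{Bre}. The idea of comparing dilation by
$2$ with multiplication by $2$ is borrowed from Clausen and
Scholze~\cite[Lecture~IV]{Sc}.

For a complex manifold $Y$, let $\ZZ[Y]$ be the free abelian sheaf on $Y$. It is flat, and
$\Ext^j(\ZZ[Y],F)=H^j(Y,F)$ for every sheaf $F$. We also use that $\Ext$ groups into a
sheaf of $\QQ$-vector spaces do not change when the first argument is tensored with $\QQ$.
Let $W$ be the bigraded complex vector space spanned by the forms $z$, $dz$, $\bar z$,
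$d\bar z$ on $\CC$.

\subsection{Dilations}

Fix $Y$ and $(a,b)$, and put $M=(W\otimes_\CC\cA^\bullet(Y))^{a,b}$. For a finitely
generated free abelian group $V$, let $V_\CC=V\otimes\CC$. Let $\Phi(V)$ be the Fr\'echet
space of smooth $(a,b)$-forms on $V_\CC\times Y$ whose pull-back to $\{0\}\times Y$ is
zero. This is a contravariant functor of $V$. For real $t$, put $m_t(v,y)=(tv,y)$.

\begin{lemma}\label{lem:dilation}
There is a functorial decomposition $\Phi(V)=\Hom(V,M)\oplus\Phi'(V)$ such that $m_2^*-2$
is zero on the first summand and invertible on the second.
\end{lemma}

\begin{proof}
For $\alpha\in\Phi(V)$, the curve $t\mapsto m_t^*\alpha$ is smooth and vanishes at $t=0$.
Let $\pi\alpha$ be its derivative there. The operator $\pi$ is continuous and functorial,
and $m_t^*\pi=\pi m_t^*=t\pi$. Hence $\pi$ is a projection.

By Taylor's formula, its image consists of the sums of forms $u\wedge\theta$, of total type
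$(a,b)$, where $\theta$ is a form on $Y$ and $u$ is an $\RR$-linear function $V_\CC\to\CC$
or the differential of one. This image is $\Hom(V,M)$.

For $\alpha\in\Phi'(V)=\ker\pi$, we have $m_t^*\alpha=O(t^2)$ as $t\to0$, in every seminorm.
So the series
\[
  \sum_{r\ge1}2^{r-1}\,m_{2^{-r}}^*\alpha
\]
converges in $\Phi'(V)$. By telescoping, it defines a two-sided inverse of $m_2^*-2$.
\end{proof}

\subsection{The vanishing of higher extensions}

\begin{lemma}\label{lem:oneO}
We have $\Hom(\cO\otimes\ZZ[Y],\cA^{a,b})=M$, where $u\otimes\theta$ acts by
$f\otimes[g]\mapsto f^*u\wedge g^*\theta$. For $j>0$,
\[
  \Ext^j(\cO\otimes\ZZ[Y],\cA^{a,b})=0 .
\]
\end{lemma}

\begin{proof}
The sheaf $\cO$ is represented by $\CC$. So a homomorphism is determined by its value
$\alpha\in\cA^{a,b}(\CC\times Y)$ on the universal section. Additivity gives
$m_0^*\alpha=0$ and $m_2^*\alpha=2\alpha$, and then $\alpha\in M$ by
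Lemma~\ref{lem:dilation}. Conversely, every element of $M$ is additive in $f$.

Let $j>0$ and choose $\nu>j$. Let $V_\bullet$ be the reduced free simplicial abelian group
on a finite simplicial $\nu$-sphere. For an abelian group $A$, the simplicial group
$A\otimes V_\bullet$ is a $K(A,\nu)$. Its reduced rational homology is $A\otimes\QQ$ in
degree $\nu$, naturally in $A$, and is zero in all other degrees below $2\nu$. Hence the
chain complex of sheaves
\[
  \mathcal{C}_q=\QQ[\cO\otimes V_q]\big/\QQ[0]
\]
has homology $\cO$ in degree $\nu$, and no other homology below degree $2\nu$.

The sheaf $\cO\otimes V_q$ is represented by $(V_q)_\CC$. So $\mathcal{C}_q\otimes\ZZ[Y]$
is a direct summand of $\QQ[(V_q)_\CC\times Y]$. Since $\cA^{a,b}$ is fine, the higher
$\Ext$ groups from this summand to $\cA^{a,b}$ vanish, and the group of homomorphisms is
$\Phi(V_q)$. As $\nu+j<2\nu$, it follows that
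\[
  \Ext^j(\cO\otimes\ZZ[Y],\cA^{a,b})\cong H^{\nu+j}\bigl(\Phi(V_\bullet)\bigr).
\]

Multiplication by $2$ on $V_\bullet$ induces $m_2^*$ on the right and multiplication by $2$
on the left. Thus $m_2^*-2$ acts by zero on this group. By Lemma~\ref{lem:dilation}, the
summand $H^{\nu+j}(\Phi'(V_\bullet))$ vanishes. The other summand is
$H^{\nu+j}(\Hom(V_\bullet,M))=\widetilde H^{\nu+j}(S^\nu;M)$, which is also zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Lemma~\ref{lem:oneO} holds for every $Y$. So in each bidegree the natural map
\[
  W\otimes_\CC\cA\lto\mathrm{R}\underline{\Hom}(\cO,\cA)
\]
to the derived internal $\Hom$ is a quasi-isomorphism. Here $\cA$ is regarded as a bigraded
sheaf without differential. By adjunction and induction on $m$,
\[
  \RHom(\cO^{\otimes m},\cA)\simeq W\otimes_\CC\RHom(\cO^{\otimes(m-1)},\cA)
  \simeq W^{\otimes_\CC m}\otimes_\CC\RHom(\ZZ,\cA).
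\]
The sheaf $\ZZ$ is free on the point, so $\RHom(\ZZ,\cA)=\CC$, in degree $0$ and bidegree
$(0,0)$. By the formula in Lemma~\ref{lem:oneO}, the standard basis of $W^{\otimes_\CC m}$
corresponds, up to signs, to the operators in the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} E.~Aldrovandi, \emph{Hermitian-holomorphic (2)-gerbes and tame symbols},
arXiv:math/0310027.

\bibitem{A2} E.~Aldrovandi, \emph{Hermitian-holomorphic Deligne cohomology, Deligne pairing
for singular metrics, and hyperbolic metrics}, arXiv:math/0408118.

\bibitem{A3} E.~Aldrovandi, \emph{2-Gerbes bound by complexes of gr-stacks, and
cohomology}, arXiv:math/0512453.

\bibitem{Bo} R.~Bott, \emph{On the Chern--Weil homomorphism and the continuous cohomology
of Lie groups}, Adv. Math. \textbf{11} (1973), 289--303.

\bibitem{Bre} L.~Breen, \emph{Extensions of abelian sheaves and Eilenberg--MacLane
algebras}, Invent. Math. \textbf{9} (1969), 15--44.

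\bibitem{Br} J.-L.~Brylinski, \emph{Geometric construction of Quillen line bundles},
Advances in Geometry, Birkh\"auser, Boston, 1999, 107--146.

\bibitem{BM} J.-L.~Brylinski and D.~A.~McLaughlin, \emph{The geometry of degree-four
characteristic classes and of line bundles on loop spaces. I, II}, Duke Math. J.
\textbf{75} (1994), 603--638; \textbf{83} (1996), 105--139.

\bibitem{De} P.~Deligne, \emph{Le symbole mod\'er\'e}, Publ. Math. IH\'ES \textbf{73}
(1991), 147--181.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Deligne--Be\u{\i}linson cohomology},
Be\u{\i}linson's Conjectures on Special Values of $L$-Functions, Academic Press, Boston,
1988, 43--91.

\bibitem{FH} D.~S.~Freed and M.~J.~Hopkins, \emph{Chern--Weil forms and abstract homotopy
theory}, Bull. Amer. Math. Soc. \textbf{50} (2013), 431--468.

\bibitem{Go} A.~B.~Goncharov, \emph{Explicit regulator maps on polylogarithmic motivic
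complexes}, Motives, Polylogarithms and Hodge Theory, Part I, Int. Press, Somerville, 2002,
245--276.

\bibitem{Lo} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy},
J. Combin. Theory Ser. A \textbf{25} (1978), 319--324.

\bibitem{NNT} A.~Navarro, J.~Navarro and C.~Tejero Prieto, \emph{Natural operations on
holomorphic forms}, arXiv:1610.04559.

\bibitem{NS} J.~Navarro and J.~B.~Sancho, \emph{Natural operations on differential forms},
arXiv:1412.0840.

\bibitem{NiS} N.~Nilakantan and A.~Singh, \emph{Homotopy type of neighborhood complexes of
Kneser graphs, $KG_{2,k}$}, arXiv:1802.05848; \emph{Neighborhood complexes of Kneser graphs,
$KG_{3,k}$}, arXiv:1807.11732.

\bibitem{Sc} P.~Scholze, \emph{Lectures on Condensed Mathematics} (joint work with
D.~Clausen), lecture notes, Bonn, 2019.

\bibitem{Wh} H.~Whitney, \emph{Geometric Integration Theory}, Princeton University Press,
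1957.

\end{thebibliography}

\end{document}
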